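\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\JT}{\mathcal{JT}}
\newcommand{\V}{\mathsf V}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{On the coarse rigidity of James spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite sum of James spaces $\J_p$ and of their duals embeds coarsely or uniformly into another such sum if and only if it embeds linearly. In particular, $\J\oplus\J$ does not coarsely embed into $\J$, and $\J$ and $\J^*$ are coarsely incomparable. This follows from a differentiation theorem that needs no information on the rate of compression. Under asymptotic hypotheses on $X$ and $Y$, a coarse embedding of $X$ into $Y$ forces $X^{**}/X$ to be crudely finitely representable in $Y^{**}/Y$. We finish with an application to the James tree space.
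\end{abstract}

\maketitle

\section{Introduction}

N.~Kalton discovered in \cite{K} that coarse embeddings can detect reflexivity. Using his interlaced graphs, he proved that a Banach space with the alternating Banach--Saks property is reflexive as soon as it embeds coarsely or uniformly into a reflexive space. Lancien, Petitjean and Proch\'azka \cite{LPP} then showed that these graphs do not equi-coarsely embed into the James spaces $\J_p$ or into their duals. They suggested that such invariants might separate Banach spaces that look very much alike. Jackson, Krause and Sar\i\ \cite{JKS} extended their result to further James type spaces.

These invariants do not separate the James spaces from each other. The known results in that direction restrict the compression of the embedding. Netillard \cite{Ne} proved that $\J_p$ does not \emph{coarse Lipschitz} embed into $\J_q$ when $p\ne q$, and related quantitative obstructions appear in \cite{BLPP,BL}. Without such a restriction one usually expects flexibility. The spaces $\ell_p$, $1\le p\le2$, all coarsely embed into each other \cite{No}, and $c_0$ coarsely embeds into a separable dual \cite{Sa} and into a space of finite cotype \cite{CL}.

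We show here that the James spaces are completely rigid. \emph{A finite direct sum of spaces $\J_p$ and $\J_p^*$ embeds coarsely, or uniformly, into another such sum if and only if each summand occurs in the second sum at least as often as in the first} (Theorem \ref{t:james}). Thus these spaces are pairwise coarsely incomparable, and $\J^n$ coarsely embeds into $\J^m$ only if $n\le m$. We know of no earlier example of an infinite-dimensional Banach space that does not coarsely contain its own square.

The reason is that a coarse embedding of $X$ into $Y$ can be differentiated on the quotient $X^{**}/X$. Suppose that $X$ has the alternating Banach--Saks property and embeds coarsely or uniformly into $Y$. We obtain the following in Corollary \ref{c:general}.
\begin{itemize}
\item \emph{If $Y^{**}/Y$ is reflexive and $Y^*$ has an equivalent asymptotically uniformly smooth norm, then $X^{**}/X$ is crudely finitely representable in $Y^{**}/Y$.}
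\item \emph{If $Y$ is quasi-reflexive and the interlaced graphs do not equi-Lipschitz embed into $X$, then $\dim X^{**}/X\le\dim Y^{**}/Y$.}
\end{itemize}
The first statement is an analogue of Ribe's theorem \cite{Ri} for arbitrary coarse embeddings. The second shows that the integer $\dim X^{**}/X$ is monotone under coarse embeddings within the class of spaces studied in \cite{LPP}. The general theorems behind these statements also apply to vector valued James spaces. If $H$ is reflexive and $\J(G)$ coarsely embeds into $\J(H)$, then $G$ is crudely finitely representable in $H$ (Theorem \ref{t:vector}).

Our starting point is Kalton's method of pairing a map on an interlaced graph with its own norming functionals. Proposition \ref{p:linear} is a form of this method that keeps track of the error caused by non-reflexivity. It is related to the tree decompositions used in \cite{LPP,BLPP,JKS}. The norm that measures the error is a vector valued relative of the equal signs additive norms of Brunel and Sucheston \cite{BS}, whose link with higher duals is studied in \cite{Be}. The main new step is the differentiation argument of Section \ref{s:general}.

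In the last section we show that if $X$ has the alternating Banach--Saks property and coarsely embeds into the James tree space, then $X^{**}/X$ is isomorphic to a Hilbert space.

\section{Metric notions}

All Banach spaces are real. We write $\wh Z=Z^{**}/Z$, and $\pi:Z^{**}\to\wh Z$ is the quotient map.

\subsection{Coarse and uniform embeddings}

For a map $f:X\to Y$, put
\begin{align*}
\rho_f(t)&=\inf\{\|f(x)-f(y)\|:\|x-y\|\ge t\},\\
\omega_f(t)&=\sup\{\|f(x)-f(y)\|:\|x-y\|\le t\}.
\end{align*}
It is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\omega_f(t)\to0$ as $t\to0$ and $\rho_f(t)>0$ for $t>0$. In both cases, given any $K>0$, we can rescale the variable and the values of $f$ so that
\begin{equation}\label{e:normal}
\omega_f(1)\le1\qquad\text{and}\qquad\rho_f(R)\ge K\ \text{ for some }R>0.
\end{equation}
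Then $\|f(x)-f(y)\|\le\|x-y\|+1$ for all $x,y$. We use nothing else about $f$.

\subsection{Interlaced graphs and arrays}

The $k$th interlaced graph has as vertices the $k$-element subsets of $\N$, two of them being adjacent when they interlace. By \cite[Proposition 2.2]{LPP} and its proof, the graph distance is
\begin{equation}\label{e:dK}
d_{\mathbb K}(\bar n,\bar m)=\max_{s\ge0}\tau_s-\min_{s\ge0}\tau_s,\qquad \tau_s=|\bar m\cap[1,s]|-|\bar n\cap[1,s]|.
\end{equation}

We shall use ultrafilters in place of Ramsey's theorem. An \emph{array} in $Z$ is a bounded $Z$-valued function $g(\alpha_1,\dots,\alpha_k)$, where each variable runs through a set equipped with an ultrafilter. All limits are taken along these ultrafilters. An iterated limit $\lim_{\alpha_1}\cdots\lim_{\alpha_k}$ is a limit along the product ultrafilter, and we denote it by $\lim$. Set
$$|g|=\lim\|g\|,\qquad L(g)=\lim_{\beta_1}\lim_{\alpha_1}\cdots\lim_{\beta_k}\lim_{\alpha_k}\|g(\beta_1,\dots,\beta_k)-g(\alpha_1,\dots,\alpha_k)\|.$$
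So $L(g)$ is the limiting length of the image of an edge of the interlaced graph. The following standard fact lets us return to sequences.

\begin{lemma}\label{l:extract}
Let $\U$ be an ultrafilter on $I$, let $h_N:I^{k_N}\to\R$ $(N\in\N)$ be bounded, and let $\eps>0$. There is a sequence $(a_n)$ in $I$ such that $|h_N(a_{n_1},\dots,a_{n_{k_N}})-\lim h_N|<\eps$ whenever $N\le n_1<\dots<n_{k_N}$.
\end{lemma}

\begin{proof}
Choose $a_n$ inductively with the following property. For $N\le n$, $j\le k_N$ and $n_1<\dots<n_{j-1}<n$, replacing the limit in $\alpha_j$ by the value at $a_n$ changes
$\lim_{\alpha_j}\cdots\lim_{\alpha_{k_N}}h_N(a_{n_1},\dots,a_{n_{j-1}},\alpha_j,\dots)$
by less than $2^{-j}\eps$. These are finitely many conditions, and each holds on a set in $\U$.
\end{proof}

\section{The variation norm and related estimates}

\subsection{The variation norm}

Let $\varphi(\beta_1,\dots,\beta_l)$ be an array in $Z^*$. Put $\varphi_l=\varphi$ and $\varphi_{j-1}=w^*\text{-}\lim_{\beta_j}\varphi_j\in Z^*$. For $0\le j\le l$, define $\lambda_j\in Z^{***}$ by
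$$\lambda_j(u)=\lim_{\beta_1}\cdots\lim_{\beta_j}\langle u,\varphi_j\rangle\qquad(u\in Z^{**}).$$
These functionals have norm at most $|\varphi|$, and they all agree on $Z$. Hence $\mu_j=\lambda_j-\lambda_{j-1}$ is a functional on $\wh Z$.

\begin{defi}
The \emph{variation} $\V(w)$ of $w=(w_1,\dots,w_l)\in\wh Z^{\,l}$ is the least constant such that $\sum_j\mu_j(w_j)\le\V(w)|\varphi|$ for all arrays $\varphi$ in $Z^*$ with $l$ variables.
\end{defi}

\begin{lemma}\label{l:V}
\begin{enumerate}[(i)]
\item Deleting a term of $w$ does not increase $\V(w)$. Repeating a term, adding a zero at either end, or inserting between two consecutive terms a convex combination of them does not change $\V(w)$.
\item $\V$ is a norm on $\wh Z^{\,l}$. With $w_{l+1}=0$,
$$\max_j\|w_j\|\le\V(w)\le2\min\Big\{\sum_{j=1}^l\|w_j\|,\ \sum_{j=1}^l\|w_j-w_{j+1}\|\Big\}.$$
\item An operator $Z\to Z'$ induces a map $\wh Z\to\wh{Z'}$, which multiplies $\V$ by at most the norm of the operator.
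\end{enumerate}
\end{lemma}

\begin{proof}
(i) For deletion, add a dummy variable to $\varphi$. For repetition, merge two consecutive variables using the product ultrafilter. For a zero at the start, freeze the first variable and then take its limit. For a zero at the end, replace $\varphi$ by its weak$^*$ limit in the last variable. The assertion on insertion follows by convexity.

(ii) By Goldstine's theorem, every norm one $\mu\in Z^\perp=\wh Z^*$ arises as $\mu_1$ from an array in $B_{Z^*}$ with one variable. With (i), this gives the lower bound. The upper bounds follow from $\|\mu_j\|\le2|\varphi|$ and from $\sum_j\mu_j(w_j)=\sum_j(\lambda_j-\lambda_0)(w_j-w_{j+1})$.

(iii) Compose $\varphi$ with the adjoint operator.
\end{proof}

For $\tau\in\R^n$ and $v\in\wh Z$, write $\tau v=(\tau_1v,\dots,\tau_nv)$. Then
\begin{equation}\label{e:trivial}
\|\tau\|_\infty\|v\|\le\V(\tau v)\le2n\|\tau\|_\infty\|v\|.
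\end{equation}
Put $\kappa_N(v)=\V(v,0,v,0,\dots,v,0)$, with $N$ copies of $v$. This is a nondecreasing sequence of norms on $\wh Z$. Every $\tau\in[0,1]^N$ is a convex combination of $\{0,1\}$-valued sequences, so $\V(\tau v)\le\kappa_N(v)$ by Lemma \ref{l:V}(i). Consequently, if $E\subset\wh Z$ has a basis $e_1,\dots,e_d$, there is $c_E$ such that
\begin{equation}\label{e:coord}
\V(w)\le c_E\max_i\kappa_N(e_i)\,\max_j\|w_j\|\qquad(N\in\N,\ w\in E^N).
\end{equation}

For a function $h:\R\to\wh Z$ and an interval $J$, let $\V_J(h)$ be the supremum of $\V(h(t_1),\dots,h(t_l))$ over $t_1<\dots<t_l$ in $J$. We write $\V(h)=\V_\R(h)$. This norm is invariant under the group $\mathcal H$ of increasing homeomorphisms of $\R$. A \emph{polygon} is a continuous piecewise affine function with finitely many nodes, constant near $-\infty$ and near $+\infty$. By Lemma \ref{l:V}(i), its variation is that of its sequence of vertices. We write $\Delta_Jh=h(t)-h(s)$ for $J=[s,t]$.

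\subsection{The trace of an array}

Let $g$ be an array in $Z$ with $k$ variables. Put $g_k=g$ and $g_{i-1}=w^*\text{-}\lim_{\alpha_i}g_i\in Z^{**}$. We call $g$ \emph{regular} if each $\pi g_i$ has relatively weakly compact range. This is automatic when $\wh Z$ is reflexive. The \emph{trace} of a regular array is $w=(w_0,\dots,w_k)$, where
$$w_i=\text{weak-}\lim_{\alpha_1}\cdots\lim_{\alpha_i}\pi g_i\in\wh Z .$$
It depends linearly on $g$, and $w_k=0$. Note also that $\|g_0\|\le|g|$.

\begin{prop}\label{p:linear}
If $g$ is a regular array with trace $w$, then
$$\V(w)-\|g_0\|\le|g|\le\V(w)+\|g_0\|+L(g).$$
\end{prop}

\begin{proof}
Let $\varphi(\beta_1,\dots,\beta_k)$ be an array in $B_{Z^*}$. We claim that
\begin{equation}\label{e:pairing}
\lim_{\beta_1}\lim_{\alpha_1}\cdots\lim_{\beta_k}\lim_{\alpha_k}\langle g(\alpha),\varphi(\beta)\rangle=\langle g_0,\varphi_0\rangle+\sum_{j=1}^k\mu_j(w_{j-1}).
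\end{equation}
Take the limits from the inside. The limit in $\alpha_j$ turns $\langle g_j,\varphi_j\rangle$ into $\langle g_{j-1},\varphi_j\rangle$. The limit in $\beta_j$ turns this into
$$\langle g_{j-1},\varphi_{j-1}\rangle+\langle\pi g_{j-1},\nu_j\rangle,\qquad \nu_j=\sigma(Z^{***},Z^{**})\text{-}\lim_{\beta_j}\varphi_j-\varphi_{j-1}\in Z^\perp.$$
In the second term, $\pi g_{j-1}$ depends only on $\alpha_1,\dots,\alpha_{j-1}$ and ranges in a weakly compact set, while $\nu_j$ depends only on $\beta_1,\dots,\beta_{j-1}$. Each remaining limit therefore acts on one factor, weakly or weak$^*$ respectively. The result is $\mu_j(w_{j-1})$, which proves \eqref{e:pairing}.

The left side of \eqref{e:pairing} is at most $|g|$. Taking the supremum over $\varphi$ gives the first inequality. For the second, let $\varphi(\beta)$ norm $g(\beta)$ and use
$\|g(\beta)\|\le\langle g(\alpha),\varphi(\beta)\rangle+\|g(\beta)-g(\alpha)\|$.
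\end{proof}

Suppose now that all variables of $g$ run through the same $(I,\U)$, and fix times $t_0<\dots<t_k$. The \emph{polygonal trace} of $g$ is the polygon $\tilde w$ with nodes $t_i$ and $\tilde w(t_i)=w_i$. For $\phi\in\mathcal H$, take one variable $\alpha_t$ for each $t$ in $\{t_1,\dots,t_k\}\cup\phi^{-1}\{t_1,\dots,t_k\}$, and order these variables by increasing $t$. Set
$$d_g(\phi)=\lim\big\|g(\alpha_{\phi^{-1}(t_1)},\dots,\alpha_{\phi^{-1}(t_k)})-g(\alpha_{t_1},\dots,\alpha_{t_k})\big\|.$$

\begin{cor}\label{c:reparam}
If $g$ is regular, then $\big|d_g(\phi)-\V(\tilde w\circ\phi-\tilde w)\big|\le4L(g)$.
\end{cor}

\begin{proof}
Let $w^\flat(t)=w_i$, where $i$ is the number of $t_1,\dots,t_k$ that are at most $t$. The array $G$ whose norm defines $d_g(\phi)$ satisfies $G_0=0$ and $L(G)\le2L(g)$. Its trace lists the successive values of $w^\flat\circ\phi-w^\flat$. By Proposition \ref{p:linear},
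$$\big|d_g(\phi)-\V(w^\flat\circ\phi-w^\flat)\big|\le2L(g).$$
The array whose norm defines $L(g)$ also has weak$^*$ limit $0$, and its trace is $(0,w_1-w_0,0,\dots,w_k-w_{k-1},0)$. This sequence has variation at most $L(g)$, so $\V(\tilde w-w^\flat)\le L(g)$. The claim follows.
\end{proof}

\subsection{Upper and lower estimates}

Let $E$ be a finite-dimensional subspace of $\wh X$. A \emph{lifting} of $E$ is a bounded family of linear maps $x_\alpha:E\to X$, indexed by a set $I$ with an ultrafilter $\U$, such that $\pi(w^*\text{-}\lim_\alpha x_\alpha v)=v$ for $v\in E$. Liftings exist by Goldstine's theorem, applied in $X^{\dim E}$.

\begin{defi}
A finite-dimensional subspace $E\subset\wh X$ is \emph{tame} if it has a lifting such that, for all $v\in E$,
$$\eta_N(v):=\lim_{\alpha_1}\cdots\lim_{\alpha_{2N}}\Big\|\sum_{i=1}^{2N}(-1)^ix_{\alpha_i}v\Big\|=o(N).$$
A subspace $F\subset\wh Y$ has \emph{few jumps} if there is $\theta(n)=o(n)$ such that
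$$\sum_{i=1}^n\|w_{2i}-w_{2i-1}\|\le\theta(n)\V(w)\qquad(w\in F^{2n}).$$
\end{defi}

In the latter case, $\sum_J\|\Delta_Jh\|\le\theta(n)\V(h)$ for every $h:\R\to F$ and every family of at most $n$ non-overlapping intervals $J$.

Recall that $X$ has the \emph{alternating Banach--Saks property} if every bounded sequence has a subsequence $(y_i)$ with $\frac1n\sum_{i\le n}(-1)^iy_i\to0$. Equivalently, $X$ has no $\ell_1$ spreading model \cite{Bz}. A norm on $Z$ is \emph{asymptotically uniformly smooth} (AUS) if $\overline\rho(t)=o(t)$ as $t\to0$, where
$$\overline\rho(t)=\sup_{\|z\|=1}\ \inf_{\dim Z/Z_0<\infty}\ \sup_{y\in Z_0,\ \|y\|\le t}\|z+y\|-1.$$

\begin{lemma}\label{l:criteria}
\begin{enumerate}[(i)]
\item If $X$ has the alternating Banach--Saks property, every finite-dimensional subspace of $\wh X$ is tame.
\item If $Y^*$ has an equivalent AUS norm, $\wh Y$ has few jumps.
\item If $F\subset\wh Y$ is finite-dimensional and $\kappa_N(a)\to\infty$ for all $a\in F\setminus\{0\}$, then $F$ has few jumps.
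\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take any lifting and any $v\in E$. Lemma \ref{l:extract} gives a bounded sequence $(y_n)$ with $\|\sum_{i\le2N}(-1)^iy_{n_i}\|\ge\eta_N(v)-1$ whenever $N\le n_1<\dots<n_{2N}$. Pass to a subsequence whose alternating partial sums $s_n$ are $o(n)$. Then $\eta_N(v)\le\|s_{4N}-s_{2N}\|+1=o(N)$.

(ii) Let $\nu_i\in Y^\perp$ have norm one and norm $w_{2i}-w_{2i-1}$. Choose $y^i_\beta\in B_{Y^*}$ tending to $\nu_i$ in $\sigma(Y^{***},Y^{**})$. The array $\varphi=\sum_{i\le n}(y^i_{\beta_{2i}}-y^i_{\beta_{2i-1}})$ has $\mu_{2i}=\nu_i$ and $\mu_{2i-1}=-\nu_i$. It is thus enough to show that $|\varphi|=o(n)$, uniformly in the choices made.

We work in the AUS norm. Each of the $n$ differences $d$ is weakly null along the product ultrafilter of its two variables, and is bounded by a fixed constant $b$. Given $\eps>0$, there is $t$ such that $\lim\|z+d\|\le\|z\|(1+\overline\rho(b/\|z\|))\le\|z\|+\eps$ whenever $\|z\|\ge t$. By induction, $|\varphi|\le t+b+n\eps$.

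(iii) Let $\V(w)\le1$ and $d_i=w_{2i}-w_{2i-1}$. Subtracting $(w_1,w_1,w_3,w_3,\dots)$ from $w$ gives $\V(0,d_1,0,d_2,\dots)\le2$. Fix $\eps>0$. By compactness there is $N$ with $\kappa_N(a)>3$ for all $a\in F$ with $\|a\|\ge\eps$. Cover $2B_F$ by $N'$ sets of diameter at most $1/(2N)$. If one of them contained $N$ of the $d_i$ with $\|d_i\|\ge\eps$, any such $d_i$ would satisfy $\kappa_N(d_i)\le3$. Hence $\sum_i\|d_i\|\le2NN'+n\eps$.
\end{proof}

Fix a tame $E\subset\wh X$ and a lifting that witnesses this. The array defining $\eta_N(v)$ has weak$^*$ limit $0$ and trace $(0,v,0,\dots,v,0)$, so $\kappa_N(v)\le\eta_N(v)$. By \eqref{e:coord}, there is $\psi(N)=o(N)$ such that
\begin{equation}\label{e:psi}
\V(w)\le\psi(N)\max_j\|w_j\|\qquad(w\in E^N).
\end{equation}
Let $\cP_m$ be the space of $E$-valued polygons with integer nodes that vanish off $[0,m]$. For $M\in\N$, put $t_i=i/M$. To $\gamma\in\cP_m$ we associate the array
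$$x^\gamma=\sum_{i=1}^{mM}x_{\alpha_i}\big(\gamma(t_{i-1})-\gamma(t_i)\big).$$
We have $x^\gamma_0=0$ and $\pi x^\gamma_i=\gamma(t_i)$. So $x^\gamma$ is regular and its polygonal trace is $\gamma$. Moreover,
$$L(x^\gamma)\le\frac1M\sum_{i=1}^m\eta_M\big(\gamma(i)-\gamma(i-1)\big).$$
This tends to $0$ as $M\to\infty$, uniformly on bounded subsets of $\cP_m$. Finally, Proposition \ref{p:linear} gives
\begin{equation}\label{e:realize}
\V(\gamma)\le|x^\gamma|\le\V(\gamma)+L(x^\gamma).
\end{equation}

\section{The general result}\label{s:general}

In the next three statements we assume that $X$ embeds coarsely or uniformly into $Y$.

\begin{theorem}\label{t:main}
Suppose that $\wh Y$ is reflexive and has few jumps. There is $C\ge1$ such that, for every tame $E\subset\wh X$ and every $n\in\N$, some linear map $T:E\to\wh Y$ satisfies
\begin{equation}\label{e:main}
C^{-1}\V(\tau v)\le\V(\tau Tv)\le C\,\V(\tau v)\qquad(v\in E,\ \tau\in\R^n).
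\end{equation}
\end{theorem}

\begin{theorem}\label{t:qr}
Suppose that $Y$ is quasi-reflexive. Let $E\subset\wh X$ be tame, with $\kappa_N(v)\to\infty$ for all $v\in E\setminus\{0\}$. Then there are $C\ge1$ and an injective linear map $T:E\to\wh Y$ satisfying \eqref{e:main} for all $n$.
\end{theorem}

\begin{cor}\label{c:general}
Suppose that $X$ has the alternating Banach--Saks property.
\begin{enumerate}[(i)]
\item If $Y^{**}/Y$ is reflexive and $Y^*$ has an equivalent AUS norm, then $X^{**}/X$ is crudely finitely representable in $Y^{**}/Y$.
\item If $Y$ is quasi-reflexive and the interlaced graphs do not equi-Lipschitz embed into $X$, then $\dim X^{**}/X\le\dim Y^{**}/Y$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (i) follows from Lemma \ref{l:criteria} and Theorem \ref{t:main} with $n=1$.

For (ii), by Theorem \ref{t:qr} it suffices to exclude a unit vector $v\in\wh X$ with $\sup_N\kappa_N(v)<\infty$. For such a vector, \eqref{e:coord} gives $\|\tau\|_\infty\le\V(\tau v)\le C'\|\tau\|_\infty$ for all $\tau$. Fix $k$. For $k$-element subsets $\bar n,\bar m$ of $\{1,\dots,2k\}$, let $\gamma\in\cP_{2k}$ be given by $\gamma(s)=\tau_sv$, with $\tau_s$ as in \eqref{e:dK}. For $a=(\alpha_1,\dots,\alpha_M)\in I^M$, put $y(a)=\frac1M\sum_jx_{\alpha_j}v$. Then
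$$x^\gamma=\sum_{s\in\bar n}y(a_s)-\sum_{s\in\bar m}y(a_s).$$
For $M$ large, \eqref{e:realize} places $|x^\gamma|$ between $\frac12d_{\mathbb K}(\bar n,\bar m)$ and $C'd_{\mathbb K}(\bar n,\bar m)+\frac18$. Apply Lemma \ref{l:extract} on $I^M$ to these finitely many arrays, with $\eps=\frac18$. We get a sequence $(a_n)$ such that $\bar n\mapsto\sum_{n\in\bar n}y(a_n)$ embeds the $k$th interlaced graph into $X$ with distortion at most $4(C'+1)$. As $k$ was arbitrary, this contradicts the hypothesis.
\end{proof}

AUS spaces have the alternating Banach--Saks property. So (ii) applies to every space $X$ covered by \cite[Corollary 4.2]{LPP}.

Here is the idea of the proof of the two theorems. The embedding $f$ sends each path $\gamma$ in $E$ to a path $\Phi_\gamma$ in $\wh Y$, namely the trace of $f\circ x^\gamma$. We first use a random path with many scales to find a place where each increment of $\Phi_\gamma$ depends only on the corresponding increment of $\gamma$. This dependence is then additive, because a fine zigzag is close to a straight line. That gives $T$.

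The lower estimate comes from changes of time. Along a long straight piece of $\gamma$, the slope of $\Phi_\gamma$ has bounded variation. So on some window $\Phi_\gamma$ is affine up to an \emph{absolute} error. A single value of $\rho_f$ then suffices to bound $T$ from below.

We prove both theorems together. Throughout, $\wh Y$ is reflexive and $P$ is a projection of $\wh Y$ onto a subspace $F$ with few jumps, such that
\begin{equation}\label{e:P}
\V\big((\mathrm{Id}-P)w\big)\le c\max_j\|w_j\|
\end{equation}
for all finite sequences $w$. For Theorem \ref{t:main}, take $P=\mathrm{Id}$ and $c=0$. For Theorem \ref{t:qr}, take any projection with kernel $\{a\in\wh Y:\sup_N\kappa_N(a)<\infty\}$. Its range has few jumps by Lemma \ref{l:criteria}(iii), and \eqref{e:P} follows from \eqref{e:coord}.

Put $A=1+c$, so that $\V(Pw)\le A\V(w)$. We fix $f$ and $R$ satisfying \eqref{e:normal} with $K=26A+5$, and we fix a tame $E\subset\wh X$.

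\begin{lemma}\label{l:transfer}
For every bounded set $\cA\subset\cP_m$ there are polygons $\Phi_\gamma:\R\to\wh Y$, $\gamma\in\cA$, such that for all $\gamma,\gamma'\in\cA$ and $\phi\in\mathcal H$:
\begin{enumerate}[(a)]
\item $\V(\Phi_\gamma-\Phi_{\gamma'})\le2\V(\gamma-\gamma')+3$;
\item $\V(\Phi_\gamma\circ\phi-\Phi_\gamma)\le\V(\gamma\circ\phi-\gamma)+6$;
\item if $\V(\gamma\circ\phi-\gamma)>R+1$, then $\V(\Phi_\gamma\circ\phi-\Phi_\gamma)\ge K-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M$ so that $L(x^\gamma)\le\frac14$ on $\cA$. Let $\Phi_\gamma$ be the polygonal trace of $g^\gamma=f\circ x^\gamma$, and note that $L(g^\gamma)\le1$. Proposition \ref{p:linear} and \eqref{e:realize} give
$$\V(\Phi_\gamma-\Phi_{\gamma'})\le2|g^\gamma-g^{\gamma'}|\le2|x^{\gamma-\gamma'}|+2\le2\V(\gamma-\gamma')+3.$$
By Corollary \ref{c:reparam}, $d_{x^\gamma}(\phi)$ is within $1$ of $\V(\gamma\circ\phi-\gamma)$, and $d_{g^\gamma}(\phi)$ is within $4$ of $\V(\Phi_\gamma\circ\phi-\Phi_\gamma)$. Now (b) and (c) follow from \eqref{e:normal}.
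\end{proof}

These properties survive an increasing affine change of time applied to all the paths. Suppose that $\gamma$ has constant velocity $v$ on $[s-2,t+2]$. Then
\begin{equation}\label{e:shift}
\V_{[s,t]}\big(\Phi_\gamma(\cdot+y)-\Phi_\gamma\big)\le2\|v\|+6\qquad(0\le y\le1).
\end{equation}
Indeed, apply (b) to $\phi=\mathrm{id}+y\chi$, where $\chi$ is the trapezoid equal to $1$ on $[s,t]$ and to $0$ off $[s-2,t+2]$. For this choice, $\gamma\circ\phi-\gamma=y\chi v$.

The next lemma is the heart of the proof. Let $D$ be an interval divided into $r+1$ equal \emph{slots} $J_1,\dots,J_{r+1}$, and let $\xi\in E^r$. We denote by $\Gamma_{D,\xi}$ the closed loop that vanishes off $D$, is affine on each slot, and has increment $\xi_b$ on $J_b$ for $b\le r$.

\begin{lemma}\label{l:local}
Let $S\subset E$ be finite, $r\in\N$ and $\eps>0$. There are $m$ and a bounded set $\cA\subset\cP_m$ with the following property. For every $\Phi$ given by Lemma \ref{l:transfer} on $\cA$, there are an interval $D$, an integer $\sigma\ge1/\eps$ and $\gamma_0\in\cP_m$ constant on $D$ such that:
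\begin{itemize}
\item the paths $\gamma_\xi=\gamma_0+\sigma\Gamma_{D,\xi}$, $\xi\in S^r$, belong to $\cA$;
\item the vectors $a_b(\xi)=\sigma^{-1}P\Delta_{J_b}\Phi_{\gamma_\xi}$, $b\le r$, satisfy $\|a_b(\xi)-a_b(\xi')\|\le\eps$ whenever $\xi,\xi'\in S^r$ and $\xi_b=\xi'_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=\max_{v\in S}\|v\|$. We shall choose integers $n,\Lambda,N,\lambda\ge2$, in this order and independently of $\Phi$, with $N$ a multiple of $r+1$. The set $\cA$ is then any ball containing all the paths that may occur below.

\medskip\noindent\emph{A random path.}
Put $m=(r+1)N^{n-1}+1$. For $1\le l\le n$, cut $[0,m-1]$ into \emph{cells of level $l$} of length $(r+1)N^{n-l}$, and cut each cell into $r+1$ slots. A slot of level $l<n$ is a union of cells of level $l+1$. The slots of level $n$ are the unit intervals $I_j=[j-1,j]$. Put $\sigma_l=\lambda\Lambda^lN^{n-l}$.

Independently for each cell $D$, choose two independent uniform points of $S^r$, and then a uniform point $\xi^D$ of the segment joining them. Set
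$$\gamma=\sum_{l=1}^n\ \sum_{D\text{ of level }l}\sigma_l\,\Gamma_{D,\xi^D}.$$

\noindent\emph{Smoothing.}
In this proof only the values of $\Phi_\gamma$ at $0,\dots,m$ matter, so we regard $\Phi$ as taking values in $(\wh Y^{m+1},\V)$. By (a) and a partition of unity subordinate to balls of radius $1$, there is a continuous $\Phi'$ within distance $5$ of $\Phi$.

For $1\le j<m$ and $u\in S-S$, let $h_{j,u}\in\cP_m$ equal $0$ on $[0,j-1]$ and $u$ on $[j,m-1]$. Then $\V(h_{j,u})\le4s$. Let $\Psi_\gamma$ be the average of $P\Phi'$ at the points $\gamma+\sum t_{j,u}h_{j,u}$, over all $t_{j,u}\in[0,1]$. The derivative $\partial_{j,u}\Psi$ in the direction $h_{j,u}$ is an average of differences $P\Phi'_{\gamma'+h_{j,u}}-P\Phi'_{\gamma'}$. So it is continuous, and
$$\V(\partial_{j,u}\Psi_\gamma)\le A_1:=A(8s+13),\qquad\V(\Psi_\gamma-P\Phi_\gamma)\le A_2,$$
where $A_2$ depends only on $A$, $S$ and $m$. In particular, $\Psi$ is $C^1$ along the span of the $h_{j,u}$.

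\medskip\noindent\emph{A good scale.}
Let $J_b(l,j)$ be the $b$th slot of the cell of level $l$ containing $I_j$. Put
$$\Sigma(l,j)=\sum_{u\in S-S}\ \sum_{b\le r,\ I_j\not\subset J_b(l,j)}\big\|\Delta_{J_b(l,j)}\partial_{j,u}\Psi_\gamma\big\|.$$
Fix $j$ and $b$. The slots $J_b(l,j)$ that do not contain $I_j$ are pairwise non-overlapping as $l$ varies. Indeed, the cells of level greater than $l$ containing $I_j$ lie in the slot of level $l$ containing $I_j$. Since $F$ has few jumps,
$$\frac1n\sum_{l=1}^n\Sigma(l,j)\le\delta:=r|S|^2A_1\frac{\theta(n)}n.$$
Average this over $j$ and over the random path. By Fubini's theorem, we can fix a level $l$, a cell $D$ of that level, and values of all the $\xi^{D'}$ with $D'\ne D$, so that
\begin{equation}\label{e:good}
\text{the mean of $\Sigma(l,j)$ over $\xi^D$ and over $I_j\subset D$ is at most $\delta$.}
\end{equation}
Write $\sigma=\sigma_l$ and $\gamma=\gamma^*+\sigma\Gamma_{D,\xi^D}$, where $\gamma^*$ is now fixed. Let $J_1,\dots,J_{r+1}$ be the slots of $D$, and let $H_{a,u}$ be the mean of the $h_{j,u}$ over $I_j\subset J_a$.

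Take $\xi,\xi'\in S^r$ with $\xi_b=\xi_b'$, and put $u_a=\xi_a'-\xi_a$. Then
$$\Gamma_{D,\xi'}-\Gamma_{D,\xi}=\sum_{a\le r,\ a\ne b}(H_{a,u_a}-H_{r+1,u_a}).$$
For $a\ne b$, the derivative of $\Delta_{J_b}\Psi$ in the direction $H_{a,u}$ has norm at most $r+1$ times the mean of $\Sigma(l,j)$ over $I_j\subset D$. The segment $[\xi,\xi']$ is selected with probability at least $|S|^{-2r}$. Integrating along it and using \eqref{e:good}, we get
\begin{equation}\label{e:localPsi}
\big\|\Delta_{J_b}\Psi_{\gamma^*+\sigma\Gamma_{D,\xi'}}-\Delta_{J_b}\Psi_{\gamma^*+\sigma\Gamma_{D,\xi}}\big\|\le2r(r+1)|S|^{2r}\delta\sigma\le\frac{\eps\sigma}2,
\end{equation}
provided that $n$ is large enough.

\medskip\noindent\emph{Removing the other scales.}
The sum of the loops of level less than $l$ is affine on $D$. Its increment $\zeta$ over $D$ satisfies $\|\zeta\|\le r(r+1)s\sigma/(\Lambda-1)$.

For $i>l$, the loops of level $i$ inside $D$ form a polygon with $(r+1)N^{i-l}$ edges. Its vertices have norm at most $rs\sigma_i\le rs\sigma\Lambda^nN^{l-i}$. By \eqref{e:psi}, its variation is at most
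$$rs\sigma\Lambda^n\,\frac{\psi\big((r+1)N^{i-l}\big)}{N^{i-l}}.$$

Subtract these polygons from $\gamma^*$. Subtract also the element of $\cP_m$ that vanishes before $D$, rises affinely to $\zeta$ on $D$, and stays there until time $m-1$. The resulting path $\gamma_0$ is constant on $D$. Choosing $\Lambda$ and then $N$ large, we ensure that $\V(\gamma^*-\gamma_0)\le\eps\sigma/(32A)$. By (a), for every $\xi\in S^r$,
$$\big\|\Delta_{J_b}\big(\Psi_{\gamma^*+\sigma\Gamma_{D,\xi}}-P\Phi_{\gamma_\xi}\big)\big\|\le2A_2+6A+\frac{\eps\sigma}8.$$
Since $\sigma\ge\lambda$ and $A_2$ does not depend on $\lambda$, this is at most $\eps\sigma/4$ for $\lambda$ large. We also take $\lambda\ge1/\eps$. Together with \eqref{e:localPsi}, this proves the lemma.
\end{proof}

Fix a basis of $E$. We call a vector \emph{rational} if its coordinates are rational.

\begin{lemma}\label{l:window}
Let $S_0\subset E$ be a finite set of rational vectors, and let $\ell>0$ and $\eps>0$. There are a family $\Phi$ as in Lemma \ref{l:transfer} and a linear map $T:E\to F$ with the following property. For each $v\in S_0$ there is $\gamma$ such that, after an increasing affine change of time, $\gamma$ has velocity $v$ on $[-2,\ell+2]$ and
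$$\|P\Phi_\gamma(t+1)-P\Phi_\gamma(t)-Tv\|\le\eps\qquad(0\le t\le\ell).$$
\end{lemma}

\begin{proof}
Dividing the basis by an integer, we may assume that $S_0$ lies in
$$S=\Big\{\sum_{i=1}^dn_ie_i:\ n_i\in\mathbb Z,\ |n_i|\le n_0\Big\}$$
for some $n_0\ge1$. Let $s=\max_{v\in S}\|v\|$ and $\eps_1=\eps/(11dn_0+3)$. Choose an even integer $k\ge\ell$ and an integer $\nu$ such that
$$4A\,\frac{2s\psi(k)+3}k\le\eps_1,\qquad|S|A(2s+6)\frac{\theta(\nu)}\nu\le\eps_1.$$
Apply Lemma \ref{l:local} with $r=(\nu+2)k$ and with $\eps_1/(6A)$ in place of $\eps$. Change time so that the slots have length $\sigma$.

For $v\in S$, the path $\gamma=\gamma_{(v,\dots,v)}$ has velocity $v$ on the first $r$ slots. Put $d_v(t)=P\Phi_\gamma(t+1)-P\Phi_\gamma(t)$. Group these slots into $\nu+2$ runs of $k$ consecutive slots, and discard the first and last runs. By \eqref{e:shift}, $d_v$ has variation at most $A(2s+6)$ on what remains. Since $F$ has few jumps, there is one run $W$ on which every $d_v$, $v\in S$, has oscillation at most $\eps_1$.

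Let $a(v)$ be a value of $d_v$ on $W$. For $J_b\subset W$, the vector $a_b(v,\dots,v)$ is an average of $\sigma$ values of $d_v$ on $W$. Lemma \ref{l:local} therefore gives
\begin{equation}\label{e:ab}
\|a_b(\xi)-a(\xi_b)\|\le2\eps_1\qquad(\xi\in S^r,\ J_b\subset W).
\end{equation}
Some $\phi\in\mathcal H$ supported in $D$ maps one endpoint of $J_b$ to the other. As $\gamma_0\circ\phi=\gamma_0$, property (b) gives $\|a_b(0,\dots,0)\|\le6A/\sigma\le\eps_1$. Hence $\|a(0)\|\le2\eps_1$.

Now let $v,w,v+w\in S$. Let $\xi$ and $\xi'$ vanish outside the run $W$, and on $W$ let them be
$$(v,w,v,w,\dots)\qquad\text{and}\qquad(v+w,0,v+w,0,\dots)$$
respectively. The vertices of $\gamma_{\xi'}-\gamma_\xi$ are $\sigma(w,0,\dots,w,0)$, so its variation is at most $\sigma s\psi(k)$. By (a),
$$\Big\|\sum_{J_b\subset W}\big(a_b(\xi)-a_b(\xi')\big)\Big\|\le2A(2s\psi(k)+3)\le\frac k2\,\eps_1.$$
With \eqref{e:ab} and the bound on $a(0)$, this yields $\|a(v)+a(w)-a(v+w)\|\le11\eps_1$.

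Define $T$ by $Te_i=a(e_i)$. Every $v\in S$ is reached from $0$ within $S$ in at most $dn_0$ steps $\pm e_i$. Thus $\|a(v)-Tv\|\le(11dn_0+2)\eps_1$, and $\|d_v-Tv\|\le\eps$ on $W$. It remains to move the origin of time to the left end of $W$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:qr}]
Fix $n\in\N$ and a small $\delta>0$. Let $S_0$ be a finite set of rational vectors with norms in $[\frac12,1]$, such that every unit vector of $E$ is within $\delta$ of $S_0$. Put $B=2(R+2)$ and $\ell=4B(n+1)$, and apply Lemma \ref{l:window} with $\eps=1/(4\ell)$.

Fix $v\in S_0$ and the corresponding path $\gamma$. Let $\overline\Phi(t)=\int_0^1P\Phi_\gamma(t+y)\,dy$. By \eqref{e:shift}, $\V_{[0,\ell]}(\overline\Phi-P\Phi_\gamma)\le8A$. The derivative of $\overline\Phi$ is within $\eps$ of $Tv$ on $[0,\ell]$. So Lemma \ref{l:V}(ii) bounds the variation of $\overline\Phi(t)-\overline\Phi(0)-tTv$ on $[0,\ell]$ by $4\eps\ell=1$. Therefore
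\begin{equation}\label{e:affine}
P\Phi_\gamma(t)=\overline\Phi(0)+tTv+e(t),\qquad\V_{[0,\ell]}(e)\le9A.
\end{equation}

Let $\tau\in\R^n$ with $\|\tau\|_\infty\le B$. Let $\chi$ be the polygon with nodes $4Bi$, $0\le i\le n+1$, and vertices $0,\tau_1,\dots,\tau_n,0$. Its slopes are at most $\frac12$ in absolute value. Hence $\phi=\mathrm{id}+\chi$ belongs to $\mathcal H$, preserves $[0,\ell]$, and satisfies $\gamma\circ\phi-\gamma=\chi v$. Put $\Theta=\Phi_\gamma\circ\phi-\Phi_\gamma$. By \eqref{e:affine}, $\V(P\Theta-\chi Tv)\le18A$. Property (b) now gives
\begin{equation}\label{e:upper}
\V(\tau Tv)\le A\big(\V(\tau v)+24\big).
\end{equation}
If $\V(\tau v)>R+1$, then (c) and \eqref{e:P} give
$$K-4\le\V(\Theta)\le\V(\tau Tv)+18A+c\sup_t\|\Theta(t)\|.$$
When $\|\tau\|_\infty\le1$, we have $\sup_t\|\Theta(t)\|\le8$ by \eqref{e:shift}. Since $K=26A+5$, we conclude that
\begin{equation}\label{e:lower}
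\V(\tau v)>R+1\ \Longrightarrow\ \V(\tau Tv)\ge1,\qquad\text{if $c=0$ or $\|\tau\|_\infty\le1$.}
\end{equation}

In the setting of Theorem \ref{t:main}, $c=0$. Any nonzero $\tau\in\R^n$ can be scaled so that $\V(\tau v)=R+2$, and then $\|\tau\|_\infty\le B$. So \eqref{e:upper} and \eqref{e:lower} give \eqref{e:main} for $v\in S_0$, with a constant $C_0$ depending only on $R$. In particular $\|Tv\|\le2C_0$ on $S_0$, and so $\|T\|\le4C_0$ if $\delta\le\frac12$. If $\delta$ is small enough in terms of $n$ and $C_0$, then \eqref{e:trivial} extends \eqref{e:main} to all of $E$, with constant $2C_0$.

In the setting of Theorem \ref{t:qr}, use compactness to fix $N$ such that $\kappa_N(v)>R+1$ for all $v\in E$ with $\|v\|\ge\frac12$. Take $n\ge2N$. For $v\in S_0$, \eqref{e:lower} gives $1\le\kappa_N(Tv)\le2N\|Tv\|$. Let $\V(\tau v)=R+2$. If $\|\tau\|_\infty\le1$, then $\V(\tau Tv)\ge1$. Otherwise, $\V(\tau Tv)\ge\|Tv\|\ge1/(2N)$. As before, we obtain a map $T_n$ satisfying \eqref{e:main} on $E$, with a constant independent of $n$. Since $\wh Y$ is finite-dimensional, the sequence $(T_n)$ has a cluster point $T$. It satisfies \eqref{e:main} for all $n$, and in particular it is injective.
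\end{proof}

\begin{remark}
Some hypothesis on $X$ is needed in Corollary \ref{c:general}, since $\ell_1$ coarsely embeds into $\ell_2$. We do not know whether the inequality in (ii) holds for every quasi-reflexive $X$.
\end{remark}

\section{The James sequence spaces}

Let $1<p<\infty$, and let $p'$ be the conjugate exponent. The $p$-variation of a sequence $x$ in a Banach space $G$ is
$$\var_p(x)=\sup_{n_1<\dots<n_k}\Big(\sum_{i<k}\|x(n_{i+1})-x(n_i)\|^p\Big)^{1/p}.$$
The space $\J_p(G)$ consists of the null sequences of finite $p$-variation, with this norm. We write $\J_p=\J_p(\R)$ and $\J=\J_2$. The spaces $\J_p$ and $\J_p^*$ are quasi-reflexive of order one. Let $s_n$ be the indicator of $\{1,\dots,n\}$, let $e_n^*$ be the $n$th coordinate functional, and fix a free ultrafilter on $\N$.

Define $\iota:G\to\wh{\J_p(G)}$ by $\iota v=\pi(w^*\text{-}\lim_ns_n\otimes v)$. It is an isometry, as one sees by testing against the weak$^*$ null functionals $e_k^*\otimes v^*$. If $G$ is reflexive, $\iota$ is onto. Indeed, as in the scalar case, the coordinate decomposition is shrinking, so the bidual is the space of all sequences in $G$ of finite $p$-variation. We identify $G$ with $\iota G$. In the same way we identify $\R$ with $\wh{\J_p^*}$, by sending $1$ to $\pi(w^*\text{-}\lim_ne_n^*)$. This vector is nonzero, because the limit vanishes on $\J_p$ but not on the constant sequence $1\in\J_p^{**}$.

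For $\tau\in\R^n$, set $V_p(\tau)=\var_p(0,\tau_1,\dots,\tau_n,0)$ and
$$U_p(\tau)=\sup\Big\{\sum_{i=1}^n\tau_i(y_{i+1}-y_i):\ \var_{p'}(y_1,\dots,y_{n+1})\le1\Big\}.$$

\begin{lemma}\label{l:compute}
\begin{enumerate}[(i)]
\item Every finite-dimensional subspace of $G\subset\wh{\J_p(G)}$ is tame, and $\V(w)=\var_p(0,w_1,\dots,w_n,0)$ for $w\in G^n$.
\item The space $\wh{\J_{p'}^*}$ is tame, and its variation norm is $U_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lifting $x_nv=s_n\otimes v$ has $\eta_N(v)=(2N)^{1/p}\|v\|$. For increasing values of the variables, $x^\gamma$ is a sequence whose successive values are the $\gamma(t_i)$. So $|x^\gamma|$ is the $p$-variation of the vertices of $\gamma$. Let $M\to\infty$ in \eqref{e:realize}.

(ii) The lifting given by the $e_n^*$ has $\eta_N(1)\le N^{1/p}$, by H\"older's inequality. Summation by parts gives $|x^\gamma|=U_p\big((\gamma(t_i))_i\big)$. The norm $U_p$ clearly has the properties listed in Lemma \ref{l:V}(i), so this quantity is the $U_p$-norm of the vertices of $\gamma$. Apply \eqref{e:realize} again.
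\end{proof}

For two norms on finite scalar sequences, write $W\preceq W'$ if $W\le CW'$ with $C$ independent of the length. Write $W\prec W'$ if moreover $W'\not\preceq W$. The next lemma is essentially due to L.~C.~Young \cite{Y}.

\begin{lemma}\label{l:chain}
If $1<p<q<\infty$, then $V_q\prec U_q\prec V_p\prec U_p$.
\end{lemma}

\begin{proof}
Put $\tau_0=\tau_{n+1}=0$. Given indices $i_1<i_2<\cdots$ and a unit vector $(c_j)$ of $\ell_{p'}$, let $y_i=-c_j$ for $i_j<i\le i_{j+1}$, and $y_i=0$ elsewhere. Then $\var_{p'}(y)\le2$, and
$$\sum_i\tau_i(y_{i+1}-y_i)=\sum_jc_j(\tau_{i_{j+1}}-\tau_{i_j}).$$
Hence $V_p\le2U_p$.

Young's inequality \cite{Y} states that $\sum_i\tau_i(y_{i+1}-y_i)\le CV_p(\tau)\var_{q'}(y)$ when $1/p+1/q'>1$. That is, $U_q\preceq V_p$. If also $V_p\preceq U_q$, then $V_p\preceq V_r$ for $p<r<q$. This fails on the sequences $(1,0,1,0,\dots)$.

Finally, consider on $[0,2\pi]$ the functions
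$$\tau(t)=\sum_{j=1}^k2^{-j/p}\sin2^jt,\qquad y(t)=-\sum_{j=1}^k2^{-j/p'}\cos2^jt.$$
They are H\"older of orders $1/p$ and $1/p'$ respectively, uniformly in $k$, and $\int\tau\,dy=k\pi$. Sampling them finely shows that $U_p\not\preceq V_p$.
\end{proof}

\begin{theorem}\label{t:james}
Let $X$ and $Y$ be finite direct sums of spaces from the list $\J_p,\J_p^*$ $(1<p<\infty)$, and let $Z$ be reflexive. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ coarsely embeds into $Y\oplus Z$.
\item $X$ uniformly embeds into $Y\oplus Z$.
\item $X$ is isomorphic to a complemented subspace of $Y$.
\item Each space of the list occurs in $Y$ at least as many times as in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implications from (i) or (ii) to (iv) need a proof. The space $\wh X$ has one coordinate for each summand, and it is tame by Lemma \ref{l:compute}. Let $v\in\wh X$ be nonzero. By Lemmas \ref{l:V}(iii), \ref{l:compute} and \ref{l:chain}, the norm $\tau\mapsto\V(\tau v)$ is equivalent to the largest of the norms $V_p,U_p$ attached to the nonzero coordinates of $v$. Call this norm the \emph{class} of $v$. In particular, $\kappa_N(v)\to\infty$. The same description holds in $\wh{Y\oplus Z}=\wh Y$.

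Theorem \ref{t:qr} gives an injective linear map $T:\wh X\to\wh Y$ that preserves classes. Let $W$ be one of the norms $V_p,U_p$. Together with $0$, the vectors of class $\preceq W$ form a subspace $\wh X_{\preceq W}$, and those of class $\prec W$ form a subspace $\wh X_{\prec W}$. The map $T$ induces an injection
$$\wh X_{\preceq W}/\wh X_{\prec W}\longrightarrow\wh Y_{\preceq W}/\wh Y_{\prec W}.$$
The dimensions of these quotients are the multiplicities, in $X$ and in $Y$, of the space attached to $W$.
\end{proof}

\begin{cor}
Let $Y$ be any quasi-reflexive space of order $m$. Then $\J^{m+1}$ embeds neither coarsely nor uniformly into $Y$. Moreover, at most $m$ of the spaces $\J_p,\J_p^*$ embed coarsely or uniformly into $Y$.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem \ref{t:qr}. By the same theorem, each space of the list that embeds into $Y$ yields a vector $a\in\wh Y$ such that $\tau\mapsto\V(\tau a)$ is equivalent to the corresponding norm. Vectors obtained from different spaces are linearly independent. Otherwise the largest norm involved in a linear relation would be dominated by smaller ones, against Lemma \ref{l:chain}.
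\end{proof}

\begin{theorem}\label{t:vector}
Let $G\ne\{0\}$ be a Banach space and let $H$ be reflexive. If $\J_p(G)$ embeds coarsely or uniformly into $\J_q(H)$, then $p=q$ and $G$ is crudely finitely representable in $H$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:compute} and H\"older's inequality, $\wh{\J_q(H)}=H$ has few jumps. Apply Theorem \ref{t:main} to the finite-dimensional subspaces of $G$. The choice $\tau=(1,0,\dots,0)$ shows that $\|Tv\|$ and $\|v\|$ are comparable, with a uniform constant. The choice $\tau=(1,0,\dots,1,0)$ then shows that $N^{1/p}$ and $N^{1/q}$ are comparable, uniformly in $N$.
\end{proof}

For example, if $G$ is separable, then $\J(G)$ coarsely embeds into $\J(\ell_2)$ if and only if $G$ is isomorphic to a Hilbert space. In particular, for $1\le r<2$ the space $\J(\ell_r)$ does not coarsely embed into $\J(\ell_2)$, although $\ell_r$ coarsely embeds into $\ell_2$.

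\section{An application to the James tree space}

The James tree space $\JT$ consists of the real functions $x$ on the dyadic tree for which
$$\|x\|=\sup\Big(\sum_i\Big(\sum_{s\in S_i}x(s)\Big)^2\Big)^{1/2}$$
is finite. The supremum is over all finite families of disjoint segments $S_i$. This space is the dual of the closed span $\mathcal B$ of the coordinate functionals. Lindenstrauss and Stegall \cite{LS} proved that $\JT^*/\mathcal B$ and $\JT^{**}/\JT$ are isomorphic to a Hilbert space.

\begin{theorem}
If $X$ has the alternating Banach--Saks property and embeds coarsely or uniformly into $\JT$, then $X^{**}/X$ is isomorphic to a Hilbert space.
\end{theorem}

\begin{proof}
If $x$ is supported on the first $n$ levels of the tree and $y$ on the later levels, then $\|x+y\|^2\ge\|x\|^2+\|y\|^2$. So the norm of $\JT$ is weak$^*$ asymptotically uniformly convex, and by duality $\mathcal B$ is AUS (see \cite[Proposition 3.3]{LPP}). Having an equivalent AUS norm is a three-space property \cite{BrL}. Hence $\JT^*$ has such a norm. By Corollary \ref{c:general}(i), $X^{**}/X$ is crudely finitely representable in a Hilbert space, and so it is isomorphic to one.
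\end{proof}

\end{document}
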